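\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\Accu}{Accu}
\DeclareMathOperator{\Sym}{Sym}

\title{The two obstructions to automatic continuity for end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which end spaces of surfaces, that is, which compact, metrizable, totally disconnected spaces, have a homeomorphism group with automatic continuity. No stability or tameness is assumed. This answers questions of Mann and of Bestvina--Domat--Rafi, and also characterizes the countable Boolean algebras with the small index property. There are exactly two obstructions, both visible in the topology of the space. We also show that, in the absence of the first, an end space is determined by the number of ends of each type that it contains.
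\end{abstract}

\maketitle

\section{Introduction}

In \cite{MR}, Mann and Rafi used an argument of Tsankov to show that the \emph{types} of ends defined in \cite{largescale} are the local homeomorphism classes. They also built end spaces that fail to be self-similar for reasons detected by counting ends of each type. These examples lie outside the class of \emph{stable} end spaces, to which much of the theory of big mapping class groups is confined. Here we develop the idea of counting ends, and use it to solve the automatic continuity problem for all end spaces.

By an \emph{end space} we mean a compact, metrizable, totally disconnected space $E$. As in \cite{BDR}, it may carry a family of closed subsets, called \emph{colors}, which all homeomorphisms and local homeomorphisms must preserve. For a surface there is one color, the set of ends accumulated by genus. A topological group has \emph{automatic continuity} if every homomorphism from it to a separable group is continuous.

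The group $\Homeo(E)$ has automatic continuity when $E$ is a convergent sequence \cite{KR} or a Cantor set \cite{RS}. Mann gave examples where it does not, and asked what topological conditions on $E$ ensure that it does \cite[Question 2.5]{Mann}. The strongest result so far is due to Bestvina, Domat and Rafi, who proved that stability is sufficient \cite[Theorem B]{BDR}. (They report that Hern\'andez Hern\'andez, Hru\v{s}\'ak, Rosendal and Valdez obtained the countable case independently.) They asked whether automatic continuity can fail without $\Homeo(E)$ surjecting onto an infinite product of finite groups \cite[Question 1.5]{BDR}.

To state the answer, write $\Accu(t)$ for the set of accumulation points of the ends of type $t$. This is a closed set and a union of types. Call $t$ \emph{discrete} if no end of type $t$ lies in $\Accu(t)$. Let $U\subset E$ be clopen.
\begin{itemize}
\item A \emph{twin pair of $U$} is a pair of distinct points of $U$ of the same type, where this type occurs only finitely many times in $U$.
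\item A \emph{cut of $U$} is a type $t$ together with a clopen set $B\subset U$ such that no type occurs both in $\Accu(t)\cap B$ and in $\Accu(t)\cap(U-B)$. If $t$ is discrete, a pair consisting of one point from each of these two sets is a \emph{bridge of $U$}.
\end{itemize}
We say that $E$ has \emph{short twins} if some clopen set has twin pairs of arbitrarily small diameter, and \emph{short bridges} if some clopen set has bridges of arbitrarily small diameter. Neither notion depends on the metric.

\begin{theorem}\label{thm:main}
For any end space $E$, the following are equivalent.
\begin{enumerate}
\item $E$ has neither short twins nor short bridges.
\item $\Homeo(E)$ is Steinhaus: there is a $k$ such that, if $W$ is a symmetric set and countably many left translates of $W$ cover the group, then $W^k$ is a neighborhood of the identity.
\item $\Homeo(E)$ has automatic continuity.
\item $\Homeo(E)$ has the small index property: every subgroup of index less than $2^{\aleph_0}$ is open.
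\item Every open subgroup of $\Homeo(E)$ has countable abelianization.
\item No open subgroup of $\Homeo(E)$ has a continuous homomorphism onto $(\Z/2)^\N$.
\end{enumerate}
When these hold, one can take $k=2304$, independently of $E$.
\end{theorem}

By Stone duality, this characterizes the countable Boolean algebras with the small index property. The classical cases are the algebra of finite and cofinite sets \cite{DNT} and the atomless algebra \cite{Truss}. For an orientable surface $\Sigma$ with end space $E$, the map $\mcg(\Sigma)\to\Homeo(E)$ is a continuous surjection of Polish groups \cite{Richards}, hence open. Thus (1) holds exactly when every homomorphism from $\mcg(\Sigma)$ to a separable group that kills the pure mapping class group is continuous.

Arbitrary end spaces can be very complicated. The proof of Theorem \ref{thm:main} is possible because the absence of short twins forces the following global version of \cite[Theorem 1.2]{MR}. All our counts take values in $\{0,1,2,\dots,\infty\}$, with no distinction between infinite cardinals.

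\begin{theorem}\label{thm:count}
Two end spaces without short twins are homeomorphic if and only if each type occurs the same number of times in both.
\end{theorem}

The closest earlier statement is the classification of \emph{primitive} spaces by a diagram of types with multiplicities, going back to Hanf; see \cite{Pierce} and \cite[Theorem 3.32]{Apps}. Primitive spaces have a basis of self-similar clopen sets, while Theorem \ref{thm:count} assumes no self-similarity.

By Theorem \ref{thm:main}, products of finite groups account for every failure of automatic continuity once one passes to open subgroups. The first part of the next statement shows that this passage is needed, and so answers \cite[Question 1.5]{BDR}. The second shows that all examples of the kind found in \cite[Theorem 1.1]{MR} have a common cause.

\begin{corollary}\label{cor:apps}\leavevmode
\begin{enumerate}[label=(\alph*)]
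\item There is an uncolored end space whose homeomorphism group has no nontrivial finite quotient and does not have automatic continuity.
\item Suppose $E$ has a unique maximal type, and the maximal ends form a singleton or a Cantor set. If $E$ is not self-similar, then it has short twins, so $\Homeo(E)$ does not have automatic continuity.
\end{enumerate}
\end{corollary}

We prove Theorem \ref{thm:count} first, in Section \ref{sec:count}. The next two sections build the tools for Theorem \ref{thm:main}. In Section \ref{sec:flux} we approximate small homeomorphisms by products of involutions, and in Section \ref{sec:towers} we improve this to an exact factorization of bounded length. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Examples and the proof of Corollary \ref{cor:apps} are in Section \ref{sec:examples}.

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

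In Sections \ref{sec:count}--\ref{sec:towers} we assume that $E$ has no short twins. A \emph{piece} is a finite disjoint union of copies of clopen subsets of $E$. An \emph{embedding} is a homeomorphism from a piece onto a clopen subset of a piece. \emph{Partitions} are finite and have clopen parts.

For a piece $A$, let $|A|_t$ be the number of points of type $t$ in $A$. If $x$ is a point of type $t$ in any piece, we also write this number as $|A|_x$. The condition $|A|_x>0$ is open in $x$. Set
\[ Z(A)=\{x\in A : |A|_x<\infty\}. \]
A piece $C$ is \emph{absorbed} by $A$ if $|A|_x=\infty$ for every $x\in C$.

\begin{lemma}\label{lem:basic}
Let $A$, $B$ and $C$ be pieces.
\begin{enumerate}[label=(\alph*)]
\item If every type in $A$ occurs in $B$, and $|A|_t=\infty$, then $|B|_t=\infty$.
\item $A$ has a partition no part of which contains two points of $Z(A)$ of the same type.
\item The set $\{x\in C : |A|_x=\infty\}$ is open. In particular, $Z(A)$ is closed.
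\item If $C$ is absorbed by $A$, and $A_1,\dots,A_k$ is a partition of $A$, then $C$ has a partition each of whose parts is absorbed by some $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the points of type $t$ accumulate at a point of $A$, and $B$ has a point locally homeomorphic to this one. For (b), write $A=\bigsqcup U_i$ with each $U_i$ clopen in $E$. Then $Z(A)\cap U_i\subset Z(U_i)$, so it suffices to cut each $U_i$ into sets of small diameter.

By (b), some integer $k$ exceeds every finite value of $|A|_t$. If $|A|_x=\infty$, then a neighborhood of $x$ has $k$ disjoint copies in $A$, which gives (c). Part (d) follows from (c) and compactness, since each type in $C$ occurs infinitely often in some $A_i$.
\end{proof}

The next lemma makes finitely many local constructions disjoint without losing any types.

\begin{lemma}\label{lem:packing}
Let $U_1,\dots,U_m$ and $B$ be pieces, and let $\Phi_a$ be a nonempty finite set of embeddings $U_a\to B$. There are clopen sets $U_a'\subset U_a$ such that the sets $W_a=\bigcup_{\phi\in\Phi_a}\phi(U_a')$ are pairwise disjoint, and every type occurring in some $U_a$ occurs in some $U_b'$.
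\end{lemma}

\begin{proof}
Inductively, let $U_a'$ consist of the points whose images under $\Phi_a$ all avoid $W_1\cup\dots\cup W_{a-1}$. The type of a discarded point occurs in some $W_b$ with $b<a$, hence in $U'_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
A disjoint union of two spaces without short twins has no short twins. So it suffices to show that pieces $A$ and $B$ are homeomorphic if $|A|_t=|B|_t$ for all $t$, a condition that we write as $A\approx B$. We claim that
\begin{equation}\label{eq:vaught}
\text{if $A\approx B$ and $A=A_1\sqcup A_2$, then $B=B_1\sqcup B_2$ with $A_i\approx B_i$.}
\end{equation}
Given this, we conclude by Vaught's back-and-forth argument (see \cite{Pierce}). Refining alternately on the two sides gives nested sequences of partitions of $A$ and $B$, with mesh tending to zero, whose parts are matched by $\approx$. These define a homeomorphism. It preserves colors because colors are closed and matched parts meet the same colors.

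To prove \eqref{eq:vaught}, we first place the points of $Z=Z(A_1)\sqcup Z(A_2)$. By Lemma \ref{lem:basic}, $Z$ is a disjoint union of compact sets $F_1,\dots,F_m$, none of which repeats a type. We construct an injection $\phi\colon Z\to B$ that agrees near each point with an embedding. Suppose $\phi$ is defined on $F_1\cup\dots\cup F_{k-1}$, with compact image $F'$. For $x\in F_k$, the set $F'$ has fewer than $|A|_x=|B|_x$ points of the type of $x$, so a neighborhood of $x$ embeds in $B$ with image missing $F'$. Cut $F_k$ into finitely many relatively clopen sets, and use one such embedding on each. The resulting map is injective on $F_k$ because it preserves types.

Let $Z_i=\phi(Z(A_i))$, and let $C_i$ be the closed set $\{y\in B : |A_i|_y<\infty\}$. Then $Z_i$ is compact, and it is relatively open in $C_i$. Indeed, if $\psi$ embeds a clopen set $N\subset A_i$ and agrees with $\phi$ on $N\cap Z$, then $\psi(N)\cap C_i=\psi(N\cap Z(A_i))\subset Z_i$. Hence
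\[ Y_1=Z_1\cup(C_2-Z_2) \qquad\text{and}\qquad Y_2=Z_2\cup(C_1-Z_1) \]
are closed. They are disjoint, since $A\approx B$ gives $C_1\cap C_2\subset Z_1\cup Z_2$.

Choose a partition $B=N_1\sqcup N_2$ with $Y_i\subset N_i$. If $|A_1|_t$ is finite, then the points of type $t$ in $N_1$ are exactly those in $Z_1$, so $|N_i|_t=|A_i|_t$ for both $i$. The same holds if $|A_2|_t$ is finite. The points of all remaining types form the open set $\Omega=B-(C_1\cup C_2)$.

For each $i$, the points of $A_i$ whose type is missing from $N_i$ form a compact set. Each such point has a neighborhood with two disjoint copies in $\Omega$. By Lemma \ref{lem:packing}, there are disjoint homeomorphic clopen sets $T_1,T_2\subset\Omega$ that contain all the missing types. Put
\[ B_1=(N_1-T_2)\cup T_1, \qquad B_2=(N_2-T_1)\cup T_2. \]
We still have $Y_i\subset B_i$, so the counts of types outside $\Omega$ are still correct. Now every type in $A_i$ occurs in $B_i$. By Lemma \ref{lem:basic}(a), the types in $\Omega$ occur infinitely often in both $B_1$ and $B_2$. This proves \eqref{eq:vaught}.
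\end{proof}

\subsection*{Removable sets}
We will use two consequences of the theorem throughout. First, if $C$ is absorbed by $A$, then $A\sqcup C\cong A$, and in particular $C$ embeds in $A$. Second, call a clopen set $D\subset A$ \emph{removable} from $A$ if $A-D\cong A$. By the theorem and Lemma \ref{lem:basic}(a), this holds if and only if $D$ misses $Z(A)$ and every type in $D$ occurs in $A-D$.

For a partition $P$ of a clopen set $K\subset E$, let $Z(P)=\bigcup_{A\in P}Z(A)$. We call $D\subset K$ \emph{$P$-removable} if $D\cap A$ is removable from $A$ for each $A\in P$. If $Q$ refines $P$, then $Z(P)\subset Z(Q)$ and $Q$-removable sets are $P$-removable. A map \emph{respects} $P$ if it keeps each point in its own part.

\section{Toolkit for Theorem \ref{thm:main}: Swaps and flux}\label{sec:flux}

Let $G=\Homeo(E)$. Write $G(U)$ for the subgroup supported in a clopen set $U$, and $G_P=\prod_{A\in P}G(A)$. As $P$ ranges over partitions of $E$, the open subgroups $G_P$ form a basis at the identity. A \emph{swap} is an involution that exchanges two disjoint clopen sets and is the identity elsewhere. We count the identity as a swap.

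Let $(t,B)$ be a cut of $U$. Each $g\in G(U)$ preserves $\Accu(t)\cap B$, so the symmetric difference of $B$ and $gB$ contains only finitely many points of type $t$. The \emph{flux}
\[ g\mapsto |gB-B|_t-|B-gB|_t \]
is a continuous homomorphism $G(U)\to\Z$. Homomorphisms of this kind are familiar from \cite{APV,largescale}. Fluxes vanish on swaps, and we now prove a converse.

\begin{proposition}\label{prop:flux}
If $g\in G(U)$ has zero flux for every cut of $U$, then $g$ is a limit of products of swaps in $G(U)$.
\end{proposition}

\begin{proof}
Fix a partition $B_1,\dots,B_r$ of $U$. We must multiply $g$ on the left by swaps until it preserves each $B_i$. This does not change its fluxes. Say that a point of $B_i\cap gB_j$ has \emph{address} $i$ and \emph{label} $j$, and is \emph{misplaced} if $i\ne j$. Multiplying by a swap exchanges the labels of the points that it exchanges.

\smallskip\noindent\emph{Step 1. We arrange that every type in $B_i$ occurs in $B_i\cap gB_i$.}
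Fix $i$. The points of $B_i$ whose type is missing from $B_i\cap gB_i$ form a compact set. Since $gB_i\cong B_i$, each of them has a neighborhood in $B_i-gB_i$ that embeds in $gB_i-B_i$. Lemma \ref{lem:packing} gives a swap between a subset of $B_i-gB_i$ containing all the missing types and a subset of $gB_i-B_i$. Apply this swap. Only misplaced points change labels, so we may treat each $i$ in turn.

\smallskip
Say that two indices $i,j$ are \emph{linked} for a type $t$ if some type in $\Accu(t)$ occurs in both $B_i$ and $B_j$. Equivalently, some piece $H$ with $|H|_t=\infty$ embeds in both. Let $\sim_t$ be the equivalence relation generated by linking. By Lemma \ref{lem:basic}(c), for fixed $i,j$, the points whose type $t$ satisfies $i\sim_t j$ form an open set.

Call a point of type $t$ \emph{essential} if its label and address are not equivalent under $\sim_t$. The set $S$ of essential points is closed. An essential point of $B_i\cap gB_j$ lies in $Z(B_i\cap gB_j)$, since $B_i\cap gB_j$ embeds in both $B_i$ and $B_j$. Thus $S$ is a finite union of compact sets $F_1,\dots,F_m$, none of which repeats a type.

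\smallskip\noindent\emph{Step 2. We eliminate the essential points.}
For a type $t$, form a finite directed graph whose vertices are the classes of $\sim_t$. Each essential point of type $t$ gives an edge from the class of its label to the class of its address. For each class $I$, the pair $(t,\bigcup_{i\in I}B_i)$ is a cut. Its flux vanishes, so the in-degree and out-degree of $I$ agree. Therefore every edge lies on a directed cycle.

So for $x\in F_1$, of type $t$, there are distinct essential points $x=x_1,\dots,x_k$ of type $t$ such that the address of $x_l$ is equivalent under $\sim_t$ to the label of $x_{l+1}$, with indices mod $k$. Choose disjoint homeomorphic clopen neighborhoods $N_l$ of the $x_l$, on which labels and addresses are constant and these equivalences persist. A cyclic permutation of the $N_l$, which is a product of swaps, gives $N_l$ the label of $N_{l+1}$. This makes all their points inessential.

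We can do this for all of $F_1$ at once. Cut $F_1$ into finitely many disjoint compact sets, each lying in the first neighborhood of one such cycle. These sets and their copies around their cycles are pairwise disjoint, because $F_1$ repeats no type. We may therefore shrink the neighborhoods around them until all are disjoint, and apply all the cyclic permutations. The new essential set is contained in $F_2\cup\dots\cup F_m$. Repeating with what remains essential in $F_2$, and so on, we are done in $m$ rounds. Only misplaced points have changed labels, so the conclusion of Step 1 still holds.

\smallskip\noindent\emph{Step 3. We correct the remaining labels.}
Fix the sets $K_p=B_p\cap gB_p$ as they now stand. Let $x$ be misplaced, of type $t$. Its label is joined to its address by a chain of distinct indices, with consecutive ones linked for $t$. For consecutive $p,q$ in the chain, Step 1 gives homeomorphic clopen sets $H\subset K_p$ and $H'\subset K_q$ with $|H|_t=\infty$.

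Any clopen set $C$ sufficiently near $x$ is absorbed by $H$, so $H\cup C\cong H'$. If $C$ has label $p$, swap $H\cup C$ with $H'$, and then swap $H$ with $H'$. The only net effect on labels is that $C$ now has label $q$. Following the chain, we give $C$ its correct label. By compactness, the misplaced points can be partitioned into finitely many such sets $C$.
\end{proof}

For partitions $P,Q$ of the same clopen set, write $P\ll Q$ if $Q$ refines $P$ and every element of $G_Q$ is a limit of products of swaps that lie in $G_P$ and have support missing $Z(P)$. This relation is invariant under homeomorphisms. In particular, it persists when we delete a $Q$-removable set.

\begin{corollary}\label{cor:approx}
If $E$ has neither short twins nor short bridges, then for each partition $P$ of a clopen set there is a $Q$ with $P\ll Q$.
\end{corollary}

\begin{proof}
Refine $P$ to $P'$ so that no part of $P'$ contains a twin pair of a part of $P$. Then the support of any swap in $G_{P'}$ misses $Z(P)$. Refine $P'$ to $Q$ so that no part of $Q$ contains a bridge of a part of $P'$.

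Let $V\in Q$ lie in $U\in P'$, and let $(t,B)$ be a cut of $U$. If $t$ is not discrete, the flux is identically zero. If $t$ is discrete, then one of $V\cap B$ and $V-B$ misses $\Accu(t)$, and so has finitely many points of type $t$. Its images under $G(V)$ have the same number, so the flux vanishes on $G(V)$. Now apply Proposition \ref{prop:flux}.
\end{proof}

\section{Toolkit for Theorem \ref{thm:main}: Towers}\label{sec:towers}

Fix a compatible ultrametric $d$ on $E$, and write $\|e\|=\sup_x d(x,e(x))$ for a map $e$ between subsets of $E$. If $f_n\in G$ are supported in disjoint clopen sets and $\|f_n\|\to0$, then $\prod f_n$ converges in $G$.

In this section $E$ has neither short twins nor short bridges, and we fix partitions $P\ll Q\ll Q^*$ of $E$. A \emph{tower} is a sequence of disjoint clopen sets $L_0,L_1,\dots$, called \emph{levels}, with embeddings $e_n\colon L_n\to L_{n+1}$ that respect $P$ and satisfy $\|e_n\|\to0$. A \emph{tower involution} is a product $\prod s_n$, where $s_n\in G_P$ is a swap supported in the $n$-th level of a tower and $\|s_n\|\to0$. By uniform continuity, the set of tower involutions is invariant under conjugation by $G_P$.

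\begin{proposition}\label{prop:36}
Every $g\in G_{Q^*}$ is a product of $36$ tower involutions.
\end{proposition}

The broad plan is the one used in \cite{Mann,BDR}, with roots in \cite{Anderson,Truss,RS}: break $g$ up along alternate annuli, then use an infinite swindle. Two new difficulties arise. The annuli must shrink to a closed set $Y$ adapted to $g$, in place of a point. Also, a clopen set need not have copies of small diameter, so a product of infinitely many copies of one homeomorphism need not be continuous. We will instead replace the homeomorphism by a smaller one at each step of the swindle.

\subsection*{Fragmentation}
We begin by constructing $Y$.

\begin{lemma}\label{lem:cutoff}
Let $g\in G_{Q^*}$. There are clopen sets $E=N_0\supset N_1\supset\cdots$ with intersection $Y$, and elements $g=g_0,g_1,\ldots$ of $G_Q$ tending to the identity, such that:
\begin{enumerate}[label=(\alph*)]
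\item $g_n$ is supported in $N_n$ and agrees with $g$ near $Y$.
\item $Z(Q)\subset Y$, and for each partition $R$ of $E$ we have $N_n\cap Z(R)\subset Y$ for large $n$.
\item If a piece $C$ is absorbed by a clopen set $B\subset E$, then $C$ embeds in $B$ with removable image missing $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the countably many pairs in (c) as $(C_n,B_n)$. We construct partitions $P_n\ll Q_n$ of $E$, clopen sets $M_n\subset N_n$, and elements $g_n\in G_{Q_n}$ that are supported in $N_n$ and equal to $g$ on $M_n$. Start with $P_0=Q$, $Q_0=Q^*$ and $M_0=E$.

At stage $n$, use Lemma \ref{lem:basic}(d) to write $C_n=\bigsqcup_{A\in P_n}C_A$ with $C_A$ absorbed by $A\cap B_n$. Embed each $C_A$ in $A\cap B_n$. This embeds $C_n$ in $B_n$ with image missing $Z(P_n)$. Let $N_{n+1}$ be $M_n$ minus this image. Choose a refinement $P_{n+1}$ of $P_n$ of mesh at most $2^{-n}$, in which $N_{n+1}$ is a union of parts, and choose $Q_{n+1}\gg P_{n+1}$.

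Since $P_n\ll Q_n$, there is a product $c$ of swaps with supports missing $Z(P_n)$ such that $g_nc\in G_{Q_{n+1}}$. Let $g_{n+1}$ equal $g_nc$ on $N_{n+1}$ and the identity elsewhere. Let $M_{n+1}$ be $N_{n+1}$ minus the supports of these swaps. This completes the stage.

Part (a) holds since $Y\subset M_n$. The sets $M_n\cap Z(P_n)$ increase with $n$, so they all lie in $Y$. This gives (b), as $N_{n+1}\subset M_n$ and $P_n$ eventually refines $R$. For (c), we have embedded $C\sqcup C$ in $B$ with image missing $Y$, and either copy is removable.
\end{proof}

\begin{lemma}\label{lem:split}
Let $R$ be a partition of $E$, and let $f\in G_R$ be supported in a clopen set $D$ missing $Z(R)$. Then $f=f'f''$, where $f',f''\in G_R$ are supported in $R$-removable subsets of $D$.
\end{lemma}

\begin{proof}
We may work in a single part $A\supset D$. The points of $D$ whose type does not occur in $A-D$ form a compact set, and their types occur infinitely often in $D$. Each such point has a neighborhood $T\subset D$ with embeddings $\alpha,\beta\colon T\to D$ such that $T\cup f(T)$, $\alpha(T)$ and $\beta(T)$ are pairwise disjoint. Apply Lemma \ref{lem:packing} to finitely many of these neighborhoods, with the maps $\mathrm{id},f,\alpha,\beta$. We get a single such triple $(T,\alpha,\beta)$ for which $T$ contains all these types.

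Let $f'$ be the swap of $T$ and $\alpha(T)$ via $\alpha$, followed by the swap of $\alpha(T)$ and $f(T)$ via $f\alpha^{-1}$. Then $f'$ is supported in $D-\beta(T)$, and $f''=(f')^{-1}f$ is supported in $D-T$. Both sets are removable from $A$.
\end{proof}

\subsection*{The swindle}
The next lemma modifies a homeomorphism by swaps so that it has a small copy elsewhere.

\begin{lemma}\label{lem:shrink}
Let $P_0\ll Q_0$ be partitions of a clopen set $K$, and let $R$ refine $P_0$. Let $h\in G_{Q_0}$ be supported in a clopen set $D\subset K-Z(P_0)$. Then there are a clopen set $D'$ with $D\subset D'\subset K$, and a factorization $h=ck$, such that:
\begin{enumerate}[label=(\alph*)]
\item $c$ is a product of swaps in $G_{P_0}$ supported in $D'$.
\item $D'$ has a partition into $k$-invariant sets $X_a$, where each $X_a$ is absorbed by a part of $R$, and lies in the same part of $P_0$ as that part.
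\end{enumerate}
\end{lemma}

\begin{proof}
We approximate twice. Choose $R'\gg R$. Write $h=c_1h_1$, where $h_1\in G_{R'}$ and $c_1$ is a product of swaps in $G_{P_0}$ with supports missing $Z(P_0)$. Let $D_1$ be the union of $D$ and these supports. It misses $Z(P_0)$, so by Lemma \ref{lem:basic}(d) it has a partition into sets $X_a$ absorbed as in (b).

Next write $h_1=c_2k$, where $c_2$ is a product of swaps in $G_R$ with supports missing $Z(R)$, and $k\in G_R$ preserves each $X_a$. Let $D'$ be the union of $D_1$ and these new supports, and let $c=c_1c_2$. For $B\in R$, the set $(D'-D_1)\cap B$ is $k$-invariant. It misses $Z(B)$, so it is absorbed by $B$. These sets complete the partition of $D'$.
\end{proof}

Now fix a closed set $Y$ satisfying Lemma \ref{lem:cutoff}(c). A \emph{request} is a partition $R$ of a clopen set containing $Y$. An element $f$ \emph{meets} the request if $f\in G_R$ and $f$ is supported in an $R$-removable set missing $Y$.

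\begin{lemma}\label{lem:swindle}
There is a rule for choosing requests $R_n$, with $R_0=Q$ and $R_{n+1}$ depending on elements $f_0,\dots,f_n$, that has the following property. If each $f_n$ meets $R_n$, then the $f_n$ have disjoint supports, they tend to the identity, and $\prod f_n$ is a product of nine tower involutions.
\end{lemma}

\begin{proof}
At stage $n$ we will have a clopen set $K_n\supset Y$, partitions $P_n\ll Q_n$ of $K_n$, a $Q_n$-removable set $T_n$ missing $Y$, and an element $r_n\in G_{Q_n}$ supported in $T_n$. Start with $K_0=E$, $P_0=P$, $Q_0=Q$ and $T_0=\emptyset$. The request $R_n$ is the restriction of $Q_n$ to $K_n-T_n$. If $f_n$ meets it, then $f_n$ and $r_n$ are supported in a $Q_n$-removable set $D\supset T_n$ missing $Y$.

Choose partitions $P'\ll Q'$ of $K_n-D$, where $P'$ refines the restriction of $P_n$ and has mesh at most $2^{-n}$. There is a homeomorphism $K_n\to K_n-D$ respecting $P_n$. Apply Lemma \ref{lem:shrink} to $f_nr_n$, with $R$ the pullback of $Q'$. We obtain
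\[ f_nr_n=ck, \qquad c=s_1\cdots s_m, \]
where the $s_i\in G_{P_n}$ are swaps supported in a set $D'=\bigsqcup X_a$ containing $D$. Each $X_a$ is $k$-invariant and is absorbed by some $B_a\in Q'$ in the same part of $P_n$.

By Lemma \ref{lem:cutoff}(c), we can embed $X_a-D$ and $m-1$ copies of $X_a$ in $B_a$, for all $a$ at once, so that the images are disjoint and their union is $Q'$-removable and misses $Y$. Together with the inclusion of $D$, this gives $m$ disjoint embeddings of $D'$ that respect $P_n$. The first of them is the identity on $D$. Let $L_n$ be the union of their images, and let $c_n,k_n$ be the copies of $c,k$ on the first image, extended by the identity. Then
\begin{equation}\label{eq:level}
f_nr_n=c_nk_n.
\end{equation}

Let $K_{n+1}=K_n-L_n$, and let $P_{n+1}\ll Q_{n+1}$ be the restrictions of $P'$ and $Q'$. Since $B_a\cap K_{n+1}\cong B_a$, Lemma \ref{lem:cutoff}(c) gives an embedding $e_n\colon L_n\to K_{n+1}$ that takes every copy of $X_a$ into $B_a$, and whose image $T_{n+1}$ is $Q_{n+1}$-removable and misses $Y$. Set $r_{n+1}=e_nk_ne_n^{-1}$, extended by the identity. It lies in $G_{Q_{n+1}}$ because $k$ preserves each $X_a$. This completes the stage.

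The maps $e_n,f_n,r_n,c_n,k_n$ all respect $P_n$, so their norms tend to zero. As $T_{n+1}\subset L_{n+1}$, the sets $L_n$ form a tower.

Next, $c_n$ is a product of five swaps in $G_{P_n}$ supported in $L_n$. This is a displacement trick of Burago, Ivanov and Polterovich \cite{BIP}. Write $(a_1,\dots,a_m)$ for the map acting by $a_i$ on the $i$-th copy of $D'$. Let $\tau$ shift each copy to the next, cyclically; it is a product of two swaps. The element $\sigma=(s_m,\dots,s_1)$ is a swap, and $c_n\sigma=(x_1,\dots,x_m)$ with $x_1\cdots x_m=1$. Taking $y=(x_1,x_1x_2,\dots,x_1\cdots x_m)$ gives $c_n\sigma=(\tau y\tau^{-1})^{-1}y$. Thus $c_n=\tau\,(y^{-1}\tau^{-1}y)\,\sigma$, as claimed. It follows that $\prod c_n$ is a product of five tower involutions.

Let $a$ and $b$ be the products of the $k_n$ over even and odd $n$ respectively. Let $u$ and $v$ be the products, over even and odd $n$, of the swaps of $L_n$ with $T_{n+1}$ via $e_n$. Grouping the levels in consecutive pairs shows that $u$ and $v$ are tower involutions. We have $\prod r_n=(uau)(vbv)$, so \eqref{eq:level} gives
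\begin{align*}
\prod f_n&=\Big(\prod c_n\Big)\,ab\,(vb^{-1}v)(ua^{-1}u)\\
&=\Big(\prod c_n\Big)\,\big((ab)v(ab)^{-1}\big)\,(ava^{-1})\,(aua^{-1})\,u.
\end{align*}
Since $a,b\in G_P$, this is a product of nine tower involutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:36}]
Take $N_n$, $Y$ and $g_n$ from Lemma \ref{lem:cutoff}. Since $g_n\to1$, the map $g$ fixes $Y$ pointwise. So for $p<q$, each of $g_pg_q^{-1}$ and $g_q^{-1}g_p$ is supported in a clopen set $D\subset N_p-Y$.

Given two requests, choose a partition $R$ of $E$ such that every part of either request is a union of parts of $R$. For large $p$ and all $q>p$, the two elements above lie in $G_R$, and $D$ misses $Z(R)$ and lies in the domain of both requests. By Lemma \ref{lem:split}, each element is then a product $f'f''$ of elements supported in $D$, where $f'$ meets the first request and $f''$ meets the second. If both requests are $Q$, this holds for all $p\geq0$.

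We choose integers $0=n_0<n_1<\cdots$, with $n_1=1$, and set
\[ x_j=g_{n_j}g_{n_{j+1}}^{-1}\ \text{ for even } j, \qquad x_j=g_{n_{j+1}}^{-1}g_{n_j}\ \text{ for odd } j. \]
To make the choices, run four copies of the rule of Lemma \ref{lem:swindle}, two for each parity. Once $n_{j+1}$ is known, split $x_j$ into two factors that meet the current requests for its parity. The rule returns two new requests. Choose $n_{j+2}$ so large that the previous paragraph applies to them with $p=n_{j+2}$, and so that $N_{n_{j+2}}$ misses the supports of both factors.

For each $j$ we have
\[ g=(x_0x_2\cdots x_{2j})\,g_{n_{2j+2}}\,(x_{2j+1}\cdots x_3x_1). \]
Factors coming from distinct $x_i$ of the same parity have disjoint supports. Letting $j\to\infty$ therefore expresses $g$ as the product of the four infinite products from Lemma \ref{lem:swindle}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

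We use the following result. A Polish group has \emph{ample generics} if, for every $n$, its action on $n$-tuples by simultaneous conjugation has a comeager orbit.

\begin{theorem}[Kechris--Rosendal \cite{KR}; see also {\cite[Section 1]{RS}}]\label{thm:KR}
A Polish group with ample generics has the small index property and is Steinhaus with $k=10$.
\end{theorem}

The group $\Sym(\N)$ has ample generics \cite{KR}. So does $\Sym(\N)^\N$, since a countable product of comeager sets is comeager. Towers let us map this group into $G$.

\subsection*{Sufficiency}
Assume (1). For a partition $P$ of $E$, choose $P\ll Q\ll Q^*$ and use the terminology of Section \ref{sec:towers}.

\begin{lemma}\label{lem:sym}
Let $\prod s_n$ be a tower involution, and let $I$ be the set of even or of odd indices. There is a homomorphism $\rho\colon\Sym(\N)^I\to G_P$ with the following property. For each $I'\subset I$, the element equal to $(0\,1)$ on $I'$ and trivial elsewhere maps to $\prod_{n\in I'}s_n$.
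\end{lemma}

\begin{proof}
For $n\in I$, let $A_{n,0}$ and $A_{n,1}$ be the sets exchanged by $s_n$, identified via $s_n$. Choose distinct indices $m(n,i)>n$ outside $I$, for $n\in I$ and $i\geq2$. Let $A_{n,i}$ be the copy of $A_{n,0}$ in level $m(n,i)$ obtained by composing the embeddings of the tower. These sets are all disjoint. Let the $n$-th factor $\Sym(\N)$ permute the copies $A_{n,i}$, and extend by the identity.

Fix an element of $\Sym(\N)^I$ and $\epsilon>0$. Since $d$ is an ultrametric, only finitely many $A_{n,i}$ contain a point that is moved by more than $\epsilon$. Hence this element acts by a homeomorphism, which preserves colors and respects $P$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $V\subset G$ be a symmetric set containing the identity, whose closure contains $G_P$. Suppose that $\rho^{-1}(V^{10})$ is a neighborhood of the identity for every homomorphism $\rho\colon\Sym(\N)^\N\to G$. Then every tower involution lies in $V^{32}$, and so $G_{Q^*}\subset V^{1152}$.
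\end{lemma}

\begin{proof}
Let $\prod s_n$ be a tower involution with levels $L_n$. By Lemma \ref{lem:sym}, there is a $J\geq 1$ such that
\begin{equation}\label{eq:tail}
\prod_{n\geq J}s_n\in V^{20}, \qquad\text{and}\qquad s_n\in V^{10} \text{ for all } n\geq J.
\end{equation}
It remains to show that the swap $s=s_0\cdots s_{J-1}$ lies in $V^{12}$. Write its support as $D=\bigsqcup_{n<J}(A_n\sqcup s_nA_n)$.

The blocks $M_m=\bigcup_{0\le i<2J}L_{2Jm+i}$, for $m\geq1$, form a tower. Define an embedding $D\to M_m$ by sending $A_n$ up the original tower to $L_{2Jm+2n}$, and sending $s_nA_n$ first to $A_n$ by $s_n$ and then up to $L_{2Jm+2n+1}$. A clopen set lying in finitely many levels is $P$-removable, because its types recur in all later levels, within the same parts of $P$. So this embedding extends to some $h_m\in G_P$. By construction, $\|h_msh_m^{-1}\|\to0$.

Choose $w_m\in V\cap G_P$ so close to $h_m$ that $w_m(D)=h_m(D)$ and $\|w_msw_m^{-1}\|\to0$. Then $\prod_m w_msw_m^{-1}$ is a tower involution. Applying \eqref{eq:tail} to it shows that $w_msw_m^{-1}\in V^{10}$ for some $m$, so $s\in V^{12}$. The last assertion follows from Proposition \ref{prop:36}.
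\end{proof}

We now prove (2). Let $W$ be symmetric, with countably many left translates covering $G$. By the Baire category theorem, the closure of $V=W^2$ contains some $G_P$. For a homomorphism $\rho\colon\Sym(\N)^\N\to G$, the preimage of a translate of $W$ lies in a translate of $\rho^{-1}(V)$. So countably many translates of the symmetric set $\rho^{-1}(V)$ cover $\Sym(\N)^\N$. By Theorem \ref{thm:KR}, Lemma \ref{lem:V} applies, and $G_{Q^*}\subset W^{2304}$. That (2) implies (3) is \cite[Proposition 2]{RS}.

For (4), let $V$ be a subgroup of index less than $2^{\aleph_0}$. The Polish space $G/\overline V$ has fewer than $2^{\aleph_0}$ points, so it is countable. Thus $\overline V$ is open and contains some $G_P$. Each $\rho^{-1}(V)$ has index less than $2^{\aleph_0}$, so is open by Theorem \ref{thm:KR}. By Lemma \ref{lem:V}, $V$ is open.

For (5), recall that every element of $\Sym(\N)$ is a commutator \cite{Ore}. By Lemma \ref{lem:sym}, each tower involution is then a product of two commutators in $G_P$. So $[G_P,G_P]$ contains $G_{Q^*}$. Every open subgroup contains some $G_P$, so its commutator subgroup is open and has countable index.

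\subsection*{Necessity}
Suppose that an open subgroup $H$ maps onto $(\Z/2)^\N$. Then (5) fails. Moreover $H$ has $2^{2^{\aleph_0}}$ subgroups of index two, and only $2^{\aleph_0}$ open subsets. So $G$ has a subgroup of countable index that is not open, and the action on its cosets is a discontinuous homomorphism to a separable symmetric group. Hence each of (2)--(5) implies (6).

Finally, suppose (1) fails, as witnessed by a clopen set $U$, and let $H$ be the open subgroup preserving $U$. We first find continuous homomorphisms $\chi_n\colon H\to\Z/2$ and elements $g_n\to1$ of $H$ with $\chi_n(g_n)\ne0$.

If $E$ has short twins, take twin pairs of $U$ with diameters tending to zero. Let $g_n$ swap small neighborhoods of the two points in the $n$-th pair, containing no other point of their type. Let $\chi_n$ be the sign of the action on the finitely many points of this type in $U$.

Otherwise, Section \ref{sec:count} applies, and $U$ has bridges with diameters tending to zero. Let the $n$-th come from a cut $(t,B)$, and enclose it in a clopen set $V\subset U$ of the same diameter. The type $t$ is discrete and occurs infinitely often in both $V\cap B$ and $V-B$. So a small clopen neighborhood $C$ of a point of type $t$ in $V\cap B$ has $|C|_t=1$, is removable from $V\cap B$, and is absorbed by $V-B$. Thus some $g_n\in G(V)$ takes $B$ to $B-C$. Let $\chi_n$ be the flux of this cut mod $2$.

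Pass to a subsequence so that $\chi_m(g_n)=0$ for $m<n$, and so that all products $g=g_1^{\epsilon_1}g_2^{\epsilon_2}\cdots$ with $\epsilon_i\in\{0,1\}$ converge. For the latter, it suffices that multiplying by $g_n$ moves each of the finitely many earlier partial products by at most $2^{-n}$ in a complete metric. Then
\[ \chi_n(g)=\epsilon_n+\sum_{m<n}\epsilon_m\chi_n(g_m). \]
Solving recursively for the $\epsilon_n$ shows that $(\chi_n)\colon H\to(\Z/2)^\N$ is onto. So (6) implies (1), which completes the proof. \qed

\section{Examples and proof of Corollary \ref{cor:apps}}\label{sec:examples}

\subsection*{Spaces with neither obstruction}
Recall that a clopen set $V$ is \emph{self-similar} if, in every partition of $V$, some part contains a clopen copy of $V$. A self-similar $V\subset U$ contains no twin pair of $U$, as one sees from a partition separating the pair. It contains no bridge of $U$, as one sees from the partition into $V\cap B$ and $V-B$. By compactness, a space with a basis of self-similar clopen sets satisfies (1). This covers all stable spaces, recovering \cite[Theorem B]{BDR}, and all primitive spaces.

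Condition (1) also holds whenever no type is discrete. For instance, take the product of a Cantor set with a convergent sequence, and give each Cantor fiber its own color. The homeomorphism group of this unstable space has automatic continuity, a case left open in \cite[Section 3]{BDR}.

\subsection*{Both obstructions occur}
Let $E_k$ be the end space of the planar surface $D_k$ of \cite[Section 2]{MR}, in its middle-thirds model. It has finitely many types, including a type $z_k$ that occurs once in $E_k$ and in no other $E_l$. Write $X^+$ for the one-point compactification of $X$. The space
\[ X_0=\Big(\bigsqcup_k\,(E_k\sqcup E_k)\Big)^+ \]
has short twins, given by the two points of type $z_k$.

Next, let $A_k=(\N\times E_{2k})^+\sqcup\big(\N\times(E_{2k}\sqcup E_{2k+1})\big)^+$, with points at infinity $y_k$ and $y_k'$, and let $X_1=(\bigsqcup_kA_k)^+$. Here $\Accu(z_{2k})=\{y_k,y'_k\}$, and these two points have different types, so $X_1$ has short bridges. It has no short twins. Indeed, each $A_k$ has finitely many types; those of $y_k$ and $y_k'$ occur only once in $X_1$, and the others occur infinitely often in $A_k$.

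\begin{proof}[Proof of Corollary \ref{cor:apps}]
For (a), let $E=(\N\times X_0)^+$. It has short twins, so automatic continuity fails. The point at infinity is the only accumulation point of the type $z_1$, so every $g\in\Homeo(E)$ fixes it.

Given $g$, we can inductively choose three disjoint sets $T,T',T''$, each an infinite union of copies of $X_0$, such that $g(T)$ misses $T'\cup T''$. Exchange $T$ with $T'$, and then $T'$ with $g(T)$, as in the proof of Lemma \ref{lem:split}. This gives a homeomorphism that equals $g$ on $T$ and the identity on $T''$. Hence $\Homeo(E)$ is generated by elements $h$ that are the identity on infinitely many copies of $X_0$.

Given such an $h$, reindex the copies by $\Z\times\N$ so that $h$ is the identity outside the row $\{0\}\times\N$. Let $\Sym(\Z)$ permute the rows, let $\sigma$ be the shift, and let $\hat h$ act as $h$ on each nonnegative row. Then $h=\hat h\sigma\hat h^{-1}\sigma^{-1}$, as in \cite{Anderson}. Since $\Sym(\Z)$ has no nontrivial finite quotient, every homomorphism to a finite group kills $\sigma$, and hence $h$.

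For (b), suppose $E$ has no short twins. Given a partition of $E$, let $A$ be a part containing a maximal end $x$. The closure of any type contains a maximal end, by compactness and Zorn's lemma. All maximal ends are locally homeomorphic by \cite[Theorem 1.2]{MR}, so this closure contains $x$. Thus every type occurs in $A$. A type that occurs finitely often in $E$ is closed, so it is the type of $x$, and then $x$ is the only maximal end. So $Z(E)\subset A$. Therefore $E-A$ is removable and $A\cong E$, which shows that $E$ is self-similar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
R.~D.~Anderson.
\newblock The algebraic simplicity of certain groups of homeomorphisms.
\newblock American Journal of Mathematics, 80, 955--963, 1958.

\bibitem{Apps}
A.~B.~Apps.
\newblock Partitions of primitive Boolean spaces.
\newblock arXiv:2306.01702.

\bibitem{APV}
J.~Aramayona, P.~Patel and N.~G.~Vlamis.
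\newblock The first integral cohomology of pure mapping class groups.
\newblock International Mathematics Research Notices, 2020(22), 8973--8996, 2020.

\bibitem{BDR}
M.~Bestvina, G.~Domat and K.~Rafi.
\newblock Classification of stable surfaces with respect to automatic continuity.
\newblock arXiv:2411.12927.

\bibitem{BIP}
D.~Burago, S.~Ivanov and L.~Polterovich.
\newblock Conjugation-invariant norms on groups of geometric origin.
\newblock Advanced Studies in Pure Mathematics, 52, 221--250, 2008.

\bibitem{DNT}
J.~D.~Dixon, P.~M.~Neumann and S.~Thomas.
\newblock Subgroups of small index in infinite symmetric groups.
\newblock Bulletin of the London Mathematical Society, 18, 580--586, 1986.

\bibitem{KR}
A.~S.~Kechris and C.~Rosendal.
\newblock Turbulence, amalgamation and generic automorphisms of homogeneous structures.
\newblock Proceedings of the London Mathematical Society, 94(2), 302--350, 2007.

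\bibitem{Mann}
K.~Mann.
\newblock Automatic continuity for homeomorphism groups of noncompact manifolds.
\newblock arXiv:2003.01173.

\bibitem{largescale}
K.~Mann and K.~Rafi.
\newblock Large scale geometry of big mapping class groups.
\newblock arXiv:1912.10914.

\bibitem{MR}
K.~Mann and K.~Rafi.
\newblock Two results on end spaces of infinite type surfaces.
\newblock arXiv:2201.07690.

\bibitem{Ore}
O.~Ore.
\newblock Some remarks on commutators.
\newblock Proceedings of the American Mathematical Society, 2, 307--314, 1951.

\bibitem{Pierce}
R.~S.~Pierce.
\newblock Countable Boolean algebras.
\newblock In Handbook of Boolean Algebras, Vol.~3, North-Holland, 1989.

\bibitem{Richards}
I.~Richards.
\newblock On the classification of noncompact surfaces.
\newblock Transactions of the American Mathematical Society, 106, 259--269, 1963.

\bibitem{RS}
C.~Rosendal and S.~Solecki.
\newblock Automatic continuity of homomorphisms and fixed points on metric compacta.
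\newblock Israel Journal of Mathematics, 162, 349--371, 2007.

\bibitem{Truss}
J.~K.~Truss.
\newblock Infinite permutation groups II. Subgroups of small index.
\newblock Journal of Algebra, 120, 494--515, 1989.

\end{thebibliography}
\end{document}
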